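\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\stw}{stw}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dig}{dig}
\newcommand{\DD}{\mathbb D}
\newcommand{\gd}{\mathtt g}
\newcommand{\lp}{\mathtt l}
\newcommand{\rp}{\mathtt r}
\newcommand{\fl}{{\triangleleft}}
\newcommand{\fr}{{\triangleright}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W[1]}}

\title{Approximating stretch-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stretch-width, introduced by Bonnet and Duron, lies between clique-width and twin-width.
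They approximated it in polynomial time when the vertex order is given, and asked for an efficient approximation on unordered graphs.
We show that none exists unless $\FPT=\Wone$, whatever the guarantee.
Under this assumption, there is a constant $c$ such that, for every $K\geq c$, no polynomial-time algorithm distinguishes stretch-width at most $c$ from stretch-width more than $K$, even on graphs of bounded degree.

On the other hand, for every fixed $K$ we give a quasi-polynomial-time algorithm that, on any graph, finds a witness of stretch-width $2^{O(K)}$ or concludes that the stretch-width exceeds $K$.
Approximating stretch-width is thus, under standard assumptions, neither polynomial nor NP-hard.
Both results use a characterization of stretch-width by a rank condition on four intervals.
This characterization also shows that exponential subdivisions of all graphs have bounded stretch-width, which answers a second question of Bonnet and Duron.
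\end{abstract}

\section{Introduction}\label{sec:intro}

Algorithms based on a width parameter usually start from a witness that the width is low.
For clique-width, an approximate witness can be found in fixed-parameter time~\cite{OS06}.
For twin-width~\cite{tww1}, deciding if the value is at most~4 is NP-complete~\cite{BBD22}, while a fixed-parameter approximation exists for \emph{ordered} graphs~\cite{tww4}.
The difficulty is to find the vertex order.

Bonnet and Duron~\cite{BD23} defined \emph{stretch-width},\footnote{Definitions are given in Section~\ref{sec:prelim}.} denoted by $\stw$, to explore what remains tractable between these two parameters.
They showed that it is strictly more general than clique-width, and that graphs of bounded degree and bounded stretch-width have logarithmic treewidth.
For ordered graphs they compute a witness of width $O(\mathrm{OPT}^3)$ in polynomial time.
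They left the unordered case open, and suggested that it could be easier than for twin-width, in particular on sparse graphs.

Our main result is a negative answer, already for sparse graphs.

\begin{theorem}\label{thm:hard}
There is a constant $c$ such that the following holds for every $K\geq c$.
Unless $\FPT=\Wone$, no polynomial-time algorithm distinguishes graphs of stretch-width at most $c$ from graphs of stretch-width more than $K$, even if their maximum degree is bounded by a constant depending on $K$.
\end{theorem}

As $c$ does not depend on $K$, this excludes, for all functions $f$ and $g$, an algorithm that runs in time $g(k)n^{g(k)}$ and correctly answers either $\stw(G)\leq f(k)$ or $\stw(G)>k$.
Our second result shows that the assumption is unlikely to be replaceable by $\mathrm P\neq\mathrm{NP}$.

\begin{theorem}\label{thm:algo}
Given an $n$-vertex graph $G$ and an integer $K\geq 1$, one can, in time $\exp\big(2^{O(K^2)}(\log n)^{O(1)}\big)$, either output an order and a partition sequence witnessing that $\stw(G)\leq 2^{O(K)}$, or correctly conclude that $\stw(G)>K$.
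\end{theorem}

For every large enough $K$, the promise problem of Theorem~\ref{thm:hard} is therefore of intermediate complexity.
It is not in P unless $\FPT=\Wone$, and it is not NP-hard unless all of NP can be solved in quasi-polynomial time.

Both proofs start by eliminating partition sequences from the definition.
Let $\rk(A,B)$ be the binary rank of the adjacency matrix between two disjoint vertex sets.
The \emph{crossing rank} $\crk(G,\prec)$ of an ordered graph is the maximum of $\min(\rk(A,C),\rk(B,D))$ over all partitions of $V(G)$ into intervals $A\prec B\prec C\prec D$.

\begin{theorem}\label{thm:char}
Every ordered graph of crossing rank $\kappa$ satisfies $\kappa-2\leq\stw(G,\prec)\leq 32(4^\kappa+3)^3$.
\end{theorem}

Long subdivisions of bounded-degree graphs were shown to have bounded stretch-width in~\cite{BD23}, where it is asked if the degree bound is needed. It is not.

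\begin{corollary}\label{cor:subd}
There is a constant $c$ such that subdividing each edge of any $n$-vertex $m$-edge graph at least $n2^{m+1}$ times gives a graph of stretch-width at most $c$.
\end{corollary}

Theorem~\ref{thm:hard} is proved by a reduction from \textsc{Clique} in three steps.
We first obtain a problem of aligning one word with $q$ others, in which a clique is stored redundantly in the $q$ shifts between the words.
A recursive construction turns alignment errors into an arbitrarily large gap for a colored version of cutwidth.
Finally, colors are simulated by path lengths.
Roughly speaking, in an order of bounded crossing rank, $\Theta(\ell)$ paths of length $2^\ell$ can run side by side, and paths of very different lengths do not compete for room.

For Theorem~\ref{thm:algo}, a good order can be split recursively along cuts of logarithmic rank.
There may be exponentially many such cuts, but only because many pieces of the graph can go to either side.
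We show that these pieces have few types, and that pieces of the same type can be gathered at one point of the order.
The loss caused by gathering does not accumulate over the recursion.

\medskip
\textbf{Perspectives.}
Can the guarantee of Theorem~\ref{thm:algo} be made polynomial in $K$?
What is the right running time?
Our reduction is polynomial for cliques of size up to $\log\log n$, so it leaves room for an $n^{O_K(\log\log n)}$-time algorithm.
We also do not know if Theorem~\ref{thm:hard} holds for subcubic graphs.

\medskip
\textbf{Related work.}
Theorem~\ref{thm:char} extends to all graphs the characterization by overlap graphs given in~\cite{BD23} for bounded degree, and its upper bound adapts a propagation argument from that paper.
Another rank version of stretch-width, still based on partition sequences, appears in~\cite{BCDGK26}.
The dyadic graph of Section~\ref{sec:subd} is a form of the edge flattening of~\cite{BD23}. It is close to layered wheels~\cite{ST21} and to the circular drawings studied in~\cite{HIMW22}.

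Among problems on vertex orders, outer $k$-planarity was first recognized in quasi-polynomial time~\cite{CKLLW17}, and later in polynomial time for fixed $k$~\cite{KOW25}.
Theorem~\ref{thm:hard} says that the second step should not be expected for stretch-width.
Treewidth is NP-hard to approximate within any constant factor~\cite{B26}, but there the optimum has to grow with the instance.
The Exponential-Time Hypothesis, long the usual basis for lower bounds on quasi-polynomial problems, has recently been reported false~\cite{ETHfalse,SH26}. We do not use it.

Several ingredients have known sources.
Amplifying a gap by nesting an instance in itself is the method of Dubey, Feige, and Unger for bandwidth~\cite{DFU11}.
Lemma~\ref{lem:tables} is in the spirit of list decoding for interleaved codes~\cite{GGR11}, and repeating a test until monotone states stop changing is a device used in~\cite{LMS18}.
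Lemma~\ref{lem:petals} is a variant of the structure theorem for low-rank cuts of Boja\'nczyk, Pilipczuk, Przybyszewski, Soko{\l}owski, and Stamoulis~\cite{BPPSS25}; see also~\cite{OS26}.
We prove the versions that we need.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$. Logarithms are binary.
For a graph $G$ with vertex set $V$, we denote by $M$ its adjacency matrix over $\mathbb F_2$.

\subsection{Stretch-width}

Let $\prec$ be a total order on $V$.
A \emph{partition sequence} goes from the partition into singletons to $\{V\}$ by merging two parts at a time.
Two distinct parts $X,Y$ of a partition are \emph{red neighbors} if $M[X,Y]$ is not constant.
The \emph{span} of a set is the smallest interval containing it.
The \emph{stretch} of a part $X$ is the number of other parts whose span meets the span of the union of $X$ and its red neighbors.
Then $\stw(G,\prec)$ is the least $k$ for which there is a partition sequence whose parts all have stretch at most $k$, and $\stw(G)=\min_\prec\stw(G,\prec)$.

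We use two results of Bonnet and Duron.
The hypothesis of the first implies that $M$ has no \emph{$p$-wide division}, in their terminology.

\begin{theorem}[{\cite[Section 4]{BD23}}]\label{thm:BD}
Let $(G,\prec)$ be an ordered graph.
\begin{enumerate}
\item Let $p\geq3$. If every partition of $V$ into intervals $R_1\prec\cdots\prec R_s$ has a part $R_i$ such that $M[R_i,V\setminus(R_{i-1}\cup R_i\cup R_{i+1})]$ has fewer than $p$ distinct rows, then $\stw(G,\prec)\leq32(p+1)^3$.
\item A partition sequence of stretch $O(\stw(G,\prec)^3)$ can be computed in polynomial time.
\end{enumerate}
\end{theorem}

\subsection{Ranks, matchings, and arcs}

For disjoint $A,B\subseteq V$, let $\nu(A,B)$ be the maximum size of a matching between $A$ and $B$.
The functions $\rk$ and $\nu$ are symmetric, monotone, and subadditive in each argument, and they are at most~1 if an argument is a singleton.
We have $\rk\leq\nu$.
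The \emph{cut-rank} of $X$ is $\rho(X)=\rk(X,V\setminus X)$.

In a 2-degenerate graph we also have $\nu\leq7\rk$.
Indeed, the ends of a matching of size $s$ induce at most $3s$ other edges, so by Tur\'an's theorem the matching contains an induced matching of size at least $s/7$.

A \emph{gap} of an order is the place between two consecutive vertices.
An edge \emph{passes over} a gap, a vertex, or an interval if its ends lie strictly on opposite sides of it.
An \emph{arc} is an interval or the complement of an interval, that is, an interval of the associated cyclic order.

\subsection{Outline}

We prove Theorem~\ref{thm:char} in Section~\ref{sec:char} and Corollary~\ref{cor:subd} in Section~\ref{sec:subd}.
Sections~\ref{sec:words}, \ref{sec:colors}, and~\ref{sec:hard} contain the three steps of the proof of Theorem~\ref{thm:hard}.
Section~\ref{sec:algo} proves Theorem~\ref{thm:algo}, and can be read directly after Section~\ref{sec:char}.

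\section{Crossing rank}\label{sec:char}

\begin{restated}{Theorem~\ref{thm:char}}
Every ordered graph of crossing rank $\kappa$ satisfies $\kappa-2\leq\stw(G,\prec)\leq 32(4^\kappa+3)^3$.
\end{restated}
\begin{proof}
Take a partition sequence of stretch $k=\stw(G,\prec)$, and intervals $A\prec B\prec C\prec D$.
We show that $\rk(A,C)$ or $\rk(B,D)$ is at most $k+2$.
This is clear if $B$ or $C$ has at most $k+2$ vertices.
Otherwise, consider the first partition in which one of them, say $B$, meets exactly $k+2$ parts. Then $C$ meets at least $k+2$ parts.
Let $X$ be a part meeting $B$.
Neither $X$ nor a red neighbor of $X$ meets $D$, since otherwise all the other parts meeting $C$ would count in the stretch of $X$.
Thus $M[B,D]$ has at most $k+2$ distinct rows.

For the upper bound, we apply Theorem~\ref{thm:BD} with $p=4^\kappa+2$.
Given $R_1\prec\cdots\prec R_s$, set $A_i=\bigcup_{j\leq i-2}R_j$ and $D_i=\bigcup_{j\geq i+2}R_j$.
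It suffices to find $i$ with $\rk(R_i,A_i\cup D_i)\leq2\kappa$.
Let $i$ be the least index with $\rk(R_i,D_i)\leq\kappa$; it exists as $D_s=\emptyset$.
If $i=1$, then $A_i=\emptyset$.
Otherwise $\rk(R_{i-1},D_{i-1})>\kappa$, and the intervals $A_i\prec R_{i-1}\prec R_i\prec D_{i-1}$ give $\rk(R_i,A_i)\leq\kappa$.
\end{proof}

For $\omega\in\{\rk,\nu\}$, an order is \emph{$(\omega,k)$-uncrossed} if $\min(\omega(A,C),\omega(B,D))\leq k$ for all disjoint arcs $A,B,C,D$ appearing in this cyclic order.

\begin{lemma}\label{lem:cyclic}
If $\stw(G,\prec)\leq K$, then $\prec$ is $(\rk,2K+4)$-uncrossed.
\end{lemma}
\begin{proof}
The crossing rank is at most $\kappa=K+2$.
At most one of the four arcs is not an interval, so we may assume that $D=D_1\cup D_2$ with $D_1\prec A\prec B\prec C\prec D_2$.
If $\rk(A,C)>\kappa$, then $\rk(B,D_1)\leq\kappa$ and $\rk(B,D_2)\leq\kappa$.
\end{proof}

The next lemma is the source of all our logarithmic bounds.

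\begin{lemma}\label{lem:descent}
In an $(\omega,k)$-uncrossed order, let $A,C$ be disjoint non-empty arcs and let $S\subseteq V$.
There are disjoint arcs $A'\supseteq A$ and $C'\supseteq C$ with $S\subseteq A'\cup C'$ and
\[\omega(A',C')\leq\omega(A,C)+2(k+1)\lceil\log(|S|+1)\rceil.\]
\end{lemma}
\begin{proof}
Let $J$ be one of the two arcs between $A$ and $C$, and suppose that it meets $S$.
Write $J=J_1\cup\{v\}\cup J_2$, where $v$ is a median of $S\cap J$ and $J_1$ is on the side of $A$.
If $\omega(A,J_2)\leq k$, add $\{v\}\cup J_2$ to $C$.
Otherwise $\omega(J_1,C)\leq k$, and we add $J_1\cup\{v\}$ to $A$.
This increases $\omega(A,C)$ by at most $k+1$ and leaves at most $\lfloor|S\cap J|/2\rfloor$ vertices of $S$ in what remains of $J$.
Repeat until neither of the two arcs meets $S$.
\end{proof}

\section{Subdivisions}\label{sec:subd}

The \emph{points of level $\ell\geq1$} are the $2^{\ell-1}$ odd multiples of $2^{-\ell}$ in $(0,1)$.
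The \emph{dyadic graph} $\DD$ has the points of all levels as vertices.
Each point $u$ of level $\ell$ is joined to the points $u\pm2^{-\ell}$, which have smaller level, and to the points $u\pm2^{1-\ell}$, which have level $\ell$, whenever these lie in $(0,1)$.

\begin{lemma}\label{lem:dyadic}
There is a constant $c$ such that every subdivision of a finite subgraph of $\DD$ has stretch-width at most $c$.
\end{lemma}
\begin{proof}
Let each edge of $\DD$ be \emph{owned} by one of its ends of maximum level, and give the edge that level.
A point owns at most four edges.
Order the points naturally.
Right after each point, list the subdivision vertices of the edges it owns, edge by edge and in path order.
A point and these vertices form a \emph{cluster}, which has the level of the point.
An edge of the subdivision inherits the level of the edge that it comes from.

Suppose that $A\prec B\prec C\prec D$, with matchings of size 40 between $A$ and $C$ and between $B$ and $D$.
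Let $e$ be an edge of maximum level $\ell$ in these matchings.
At most three clusters of level at most $\ell$ meet the span of $e$.
Each edge of the other matching has an end in that span, and hence in one of these three clusters.
So it is incident with one of three points, or lies on one of twelve subdivided edges.
The edges of this matching all pass over a common gap, and a subdivided edge passes over a gap at most three times.
The matching thus has at most $3+36$ edges, a contradiction.
So the crossing rank is at most 39, and Theorem~\ref{thm:char} applies.
\end{proof}

If two points $u<v$ have level less than $\ell$, then $u$, the points of level $\ell$ in $(u,v)$, and $v$ form a path of $\DD$. We call it the \emph{route of $uv$ at level $\ell$}.

\begin{proof}[Proof of Corollary~\ref{cor:subd}]
Place the vertices at level $\ell=\lceil\log n\rceil+1$, and route the $i$-th edge at level $\ell+i$.
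Each route has at most $2^{\ell+m-1}\leq n2^{m+1}$ internal vertices, so Lemma~\ref{lem:dyadic} applies.
\end{proof}

\section{Aligning words}\label{sec:words}

We reduce from the $\Wone$-complete problem of deciding if a graph $\Gamma$ has a clique of size $q\geq2$~\cite{DF95}.
By adding isolated vertices, which takes fixed-parameter time, we may assume that $V(\Gamma)=\{0,1\}^d$ with $d\geq2^q$, and that $d$ exceeds any given constant.
Until the end of Section~\ref{sec:hard}, we set $n=2^d$, and all constructions take time polynomial in $n$.

Let $\Sigma$ be an alphabet containing a \emph{guard} $\gd$ and two \emph{floating letters} $\fl,\fr$.
A \emph{ruler} is a word over $\Sigma$ with no floating letter and an even number of guards.
Its $j$-th \emph{window} is the factor strictly between guards number $2j-1$ and $2j$.
A \emph{completion} is obtained by inserting one $\fl$ and one $\fr$ anywhere in each window.

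A \emph{pattern} $W$ is a sequence of subsets of $\Sigma$, and its position $z$ \emph{accepts} the letters of $W[z]$.
We view a word as a pattern of singletons.
An \emph{alignment} of a word $U$ in $W$ is a non-decreasing map $\varphi:[|U|]\to[|W|]$.
It \emph{errs} at $z$ if $U[z]\notin W[\varphi(z)]$.

\begin{lemma}\label{lem:words}
For every integer $h\geq2$, there are an alphabet $\Sigma$ and a polynomial-time algorithm mapping $(\Gamma,q)$ to a ruler $U$ and non-empty patterns $W_0,\ldots,W_q$ with the following properties, in which $\varphi_i$ denotes an alignment of the completion in $W_i$.
\begin{enumerate}
\item If $\Gamma$ has a $q$-clique, there are a completion and $\varphi_0,\ldots,\varphi_q$ such that $\varphi_0$ never errs and, at every position, at most $q/h$ of $\varphi_1,\ldots,\varphi_q$ err.
\item Otherwise, for every completion and all $\varphi_0,\ldots,\varphi_q$, there is a position at which $\varphi_0$ errs or at least $q/100$ of $\varphi_1,\ldots,\varphi_q$ err.
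\end{enumerate}
\end{lemma}

The lemma is useful because $\Sigma$ does not depend on $q$, and the fraction $1/100$ does not depend on $h$. We fix $h$ and prepare two tools.

\subsection{Storing a clique redundantly}

Let $F=4^{4h^2}$ and $\Phi=\{0,\ldots,F-1\}$.
A word of $\Phi^q$ agrees in more than $q/(4h^2)$ positions with at most $2^qF^{q-q/(4h^2)}=F^q/2^q$ words.
We can therefore greedily assign to each vector of $\{0,1\}^q$ a \emph{codeword} in $\Phi^q$, so that distinct codewords agree in at most $q/(4h^2)$ positions.

A \emph{table} is a map $[q]\times Z\to\Phi$, with set of columns $Z\subseteq[d]$.
For $x\in V(\Gamma)^q$, let $\Theta_x$ be the table on $[d]$ whose column $j$ is the codeword of the $j$-th bits of $x_1,\ldots,x_q$.
A \emph{clique on $I\subseteq[q]$} is a map $y:I\to V(\Gamma)$ sending distinct indices to adjacent vertices.
A table on $Z$ \emph{refutes} $y$ if, for every $x\in V(\Gamma)^q$ extending $y$, at most $q/h$ of its rows agree with $\Theta_x$ on all of $Z$.

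\begin{lemma}\label{lem:tables}
Suppose that $\Gamma$ has no $q$-clique.
For every table $\Theta$ on $[d]$, there is $I\subseteq[q]$ with $|I|\leq4h$ such that every clique on $I$ is refuted by a restriction of $\Theta$ to at most $6h$ columns.
\end{lemma}
\begin{proof}
A \emph{$Z$-message} assigns a codeword to each column of $Z$.
Its \emph{support} is the set of rows in which it agrees with $\Theta$ on all of $Z$.
It is \emph{large} if its support has more than $q/h$ rows.
The supports of two $Z$-messages share at most $q/(4h^2)$ rows.
Hence fewer than $2h$ of them are large, as $2h$ large supports would cover more than $2q-q/2$ rows.

Let $\Psi(Z)$ be the sum of $|R|-q/(2h)$ over the supports $R$ of the large $Z$-messages.
When a column is added to $Z$, each large message is replaced by its large extensions, say $u$ of them, and no other large message appears.
If $u=1$, its contribution drops by the number of rows that leave its support $R$.
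If $u\neq1$, the contribution drops by at least $q/(4h)$.
This is clear for $u=0$. For $u\geq2$, it holds because the new supports have total size at most $|R|+\binom u2q/(4h^2)\leq|R|+(u-1)q/(4h)$.

Starting from $\emptyset$, add columns as long as one of them decreases $\Psi$ by at least $q/(4h)$.
Since $\Psi(\emptyset)\leq q$ and $\Psi\geq0$, we stop at a set $Z_0$ of size at most $4h$.
Now every large $Z_0$-message extends to every other column while losing fewer than $q/(4h)$ rows of its support $R$.
So there is $x^R\in V(\Gamma)^q$ such that, in each column, $\Theta_{x^R}$ agrees with $\Theta$ on all but at most $q/(4h)$ rows of $R$.
Choose two indices showing that $x^R$ is not a clique, and let $I$ be the set of all chosen indices.

A clique $y$ on $I$ differs from each $x^R$ in some bit, of position $j_R\in[d]$.
Let $Z$ consist of $Z_0$ and the columns $j_R$, and let $x$ extend $y$.
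If the $Z_0$-message given by $\Theta_x$ is not large, at most $q/h$ rows of $\Theta$ agree with $\Theta_x$ on $Z$.
If it is large, with support $R$, then $\Theta_x$ and $\Theta_{x^R}$ have distinct codewords in column $j_R$.
So at most $q/(4h)+q/(4h^2)\leq q/h$ rows agree.
\end{proof}

\subsection{Simulating a large alphabet}

Suppose that words $E(1),\ldots,E(S)$ over an alphabet $\Sigma_1$ are given.
A pattern \emph{avoids} $\lambda\in[S]$ if it is a concatenation of at most $S$ pieces, in each of which the positions accepting a letter of $\Sigma_1$ spell either nothing or a word $E(\lambda')$ with $\lambda'\neq\lambda$.

\begin{lemma}\label{lem:encode}
Let $e$ be a constant and $S=d^e$.
One can compute words $E(1),\ldots,E(S)$ of length at most $n$, over an alphabet $\Sigma_1$ depending only on $e$, with the following property.
In every family of alignments of $E(\lambda)$ in patterns avoiding $\lambda$, at least a $1/32$ fraction err at a common position.
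\end{lemma}
\begin{proof}
Take a prime $P$ between $\sqrt d$ and $2\sqrt d$.
Identify the elements of $[S]$ with distinct polynomials over $\mathbb F_P$ of degree less than $2e$.
Let $z_1(\lambda),\ldots,z_{4e}(\lambda)\in[P]$ be the values of $\lambda$ at $4e$ fixed points, and set $z_{4e+j}(\lambda)=P+1-z_j(\lambda)$.
Distinct polynomials differ in at least half of the points.
So if $\lambda\neq\lambda'$, then $z_j(\lambda)>z_j(\lambda')$ for at least a quarter of the indices $j\in[8e]$.
With letters $a_j,b_j$, define
\[E(\lambda)=\Big(\prod_{j=1}^{8e}(a_jb_j)^{(4S)^{z_j(\lambda)}}\Big)^{2S}.\]
Its length is $2^{O(\sqrt d\log d)}\leq n$.

Pick uniformly one of the $2S$ periods of $E(\lambda)$, then an index $j$, and then a position in the $j$-th factor of that period.
It suffices to show that each alignment errs there with probability at least $1/32$.
With probability at least $1/2$, the period is mapped into a single piece.
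We may assume that this piece spells some $E(\lambda')$.
With probability at least $1/4$ we then have $z_j(\lambda)>z_j(\lambda')$, so the piece contains at most $\frac12(4S)^{z_j(\lambda)}$ letters $a_j$.
Two error-free pairs $a_jb_j$ use distinct occurrences of $a_j$.
Hence at least half of the pairs, and a quarter of the positions, of the factor contain an error.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
Let $L=(2F)^d$, and let $\dig_j(p)$ be the $j$-th least significant digit of $p$ in base $2F$.
A \emph{label} is a pair $(Z,\beta)$ with $Z\subseteq[d]$, $|Z|\leq6h$, and $\beta:[q]\times Z\to\{0,\ldots,2F-1\}$.
Its \emph{decoding at $p$} is the table with entries
\[\big\lfloor\big((\beta(i,j)-\dig_j(p))\bmod2F\big)/2\big\rfloor.\]
An \emph{address} is a pair $(a,I)$ with $a\in[2q]$, $I\subseteq[q]$, and $|I|\leq4h$.
As $2^q\leq d$, there is $e$ depending only on $h$ such that $S=d^e$ bounds the number of labels and twice the number of addresses.
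Lemma~\ref{lem:encode} gives encodings $E$ of the labels and $E'$ of the addresses, over disjoint alphabets $\Sigma_1$ and $\Sigma_2$.
Let $\Sigma=\Sigma_1\cup\Sigma_2\cup\{\gd,\lp,\rp,\fl,\fr\}$.

Fix an order on the labels.
Let $A_{p,y}$ be the concatenation of the words $E(\lambda)$ over the labels whose decoding at $p$ refutes $y$. This condition can be tested by trying all values of the at most $6hq$ relevant bits of $x$.
Let $B_{i,b}$ be the concatenation of the words $E(Z,\beta)$ over the labels such that $\beta(i,j)\neq\dig_j(b)$ for some $j\in Z$.
Write $*$ for a position accepting $\Sigma_1\cup\{\gd,\lp,\rp\}$, and set
\begin{align*}
U&=\prod_{p=0}^{L-1}\ \prod_{a=1}^{2q}\ \prod_I\ E'(a,I)\ \gd\ \Big(\prod_{y\text{ clique on }I}\lp\,A_{p,y}\,\rp\,A_{p,y}\Big)\ \gd\ E'(a,I),\\
W_i&=\prod_{b=0}^{2L-1}\ \prod_{a=1}^{2q}\ \prod_I\ E'(a,I)\ {*}\ \fl\ B_{i,b}\ \fr\ {*}\ E'(a,I)\qquad(i\in[q]).
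\end{align*}
A \emph{round} is a factor with fixed $p$ or $b$, and a \emph{unit} is a factor of a round with fixed address.
The pattern $W_0$ is $U$, except that each $\lp$ also accepts $\fl$ and each $\rp$ also accepts $\fr$.

\emph{Suppose that $x$ is a $q$-clique.}
Let $v_i<L$ be the integer with digits $2\Theta_x(i,j)$, for $j\in[d]$.
A carry is 0 or 1, so for every $p$,
\begin{equation}\label{eq:carry}
\big\lfloor\big((\dig_j(p+v_i)-\dig_j(p))\bmod2F\big)/2\big\rfloor=\Theta_x(i,j).
\end{equation}
In each window, let $y$ be the restriction of $x$ to $I$, and insert $\fl$ and $\fr$ just before and just after the first copy of $A_{p,y}$.
This completion has an error-free alignment in $W_0$.

For $i\in[q]$, map each unit of round $p$ to the unit with the same address in round $p+v_i$ of $W_i$.
The words $E'(a,I)$ and the floating letters go to their counterparts, and what lies before $\fl$ or after $\fr$ goes otherwise to the two positions $*$.
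Between the floating letters, a word $E(\lambda)$ goes to its copy in $B_{i,p+v_i}$ if there is one. If not, it goes entirely to the image of the preceding position.
Errors occur only in this last case.
By~\eqref{eq:carry}, row $i$ of the decoding of $\lambda$ then agrees with $\Theta_x$.
As this decoding refutes $y$, that happens for at most $q/h$ indices $i$.

\emph{Suppose that $\Gamma$ has no $q$-clique.}
Assume for a contradiction that $\varphi_0$ never errs, and that fewer than $q/100$ of the other alignments err at each position.
There are $2qL$ factors with fixed $(p,a)$, and each $\varphi_i$ changes round within fewer than $2L$ of them.
So one such factor is mapped by each $\varphi_i$, $i\in[q]$, into a single round $b_i$.
Let $\beta(i,j)=\dig_j(b_i)$ for all $j\in[d]$, and let $\Theta$ be the decoding of $\beta$ at $p$.
Take $I$ from Lemma~\ref{lem:tables}, and consider the unit $(p,a,I)$ of the completion.

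On the letters of $U$, the map $\varphi_0$ is non-decreasing and preserves letters, so it sends each maximal constant factor to itself.
It follows that, ignoring the other floating letter, the $\fl$ of our unit is next to an $\lp$ and its $\fr$ is next to an $\rp$.
Hence a whole word $A_{p,y}$ lies between them.
By the choice of $I$, it contains $E(\lambda)$ for some restriction $\lambda=(Z,\beta|_{[q]\times Z})$.
Each pattern $\fl\,B_{i,b_i}\,\fr$ avoids $\lambda$.

The part of round $b_i$ before unit $(a,I)$ avoids the address $(a,I)$.
By Lemma~\ref{lem:encode}, fewer than $32q/100$ alignments send the first word $E'(a,I)$ of our unit into that part.
Similarly, fewer than $32q/100$ send the last word $E'(a,I)$ into the part after unit $(a,I)$.
Fewer than $2q/100$ err at one of the two floating letters.
Each remaining alignment sends the window into unit $(a,I)$, and thus sends $E(\lambda)$ into $\fl\,B_{i,b_i}\,\fr$.
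There are at least $34q/100$ of them.
By Lemma~\ref{lem:encode}, more than $q/100$ err at a common position, a contradiction.
\end{proof}

\section{Colored cutwidth}\label{sec:colors}

Fix an integer $\Lambda\geq1$, and apply Lemma~\ref{lem:words} with $h=(100\Lambda+1)(\Lambda+1)$.
We build a multigraph $Q$ in which every edge carries a set of colors.

\subsection{Blocks, zones, and tracks}

A \emph{step} is a bundle of $q$ parallel edges.
For each word $w$ over $\Sigma$ of length at most $h$, we define a \emph{block} $Q_w$ with a \emph{main path} made of steps.
If $|w|=h$, the block is a single vertex.
Otherwise, a \emph{zone with letter $u$} consists of $R$ copies of $Q_{wu}$, whose main paths are joined in series by steps. The block $Q_w$ then has three ingredients.
\begin{itemize}
\item Its main path joins in series an end zone, a vertex $s$, one zone for each successive letter of $U$, a vertex $s'$, and a second end zone. The end zones have letter $\lp$. Right after the zone of the guard opening each window, we insert one more vertex in this path, the \emph{hook} of the window.
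\item Each window has two \emph{floating zones}, with letters $\fl$ and $\fr$. The first vertex of each is joined to the hook by a step, its \emph{leash}.
\item For $0\leq i\leq q$, \emph{chain} $i$ is a new path from $s$ to $s'$ with $|W_i|$ edges. Its $z$-th edge carries all the words of $\Sigma^h$ that have a prefix $wu$ with $u\notin W_i[z]$. Each edge of chain 0 is repeated $q$ times.
\end{itemize}
Call $s$, $s'$, the hooks, and the chain vertices the \emph{own vertices} of the block.
We set $R$ to $\Lambda+1$ times the total number of own vertices and zones of a block.

Let $Q$ be the block of the empty word.
Its \emph{tracks} are its main path and the paths through the floating zones of all its blocks. They are vertex-disjoint.
The track of a floating zone with letter $u$ in a copy of $Q_w$ has \emph{class} $(|w|,u)$, and its \emph{parent} is the track containing its hook.
The main path of $Q$ is the \emph{root}, and has a class of its own. There are thus $2h+1$ classes.
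Every edge of a track carries its class as a color.
The edges of the track and of the leash of a floating zone of $Q_w$ also carry all the words of $\Sigma^h$ with prefix $w\gd$.

The multigraph $Q$ has polynomial size and maximum degree at most $4q$. Its number of colors depends only on $\Lambda$.

\begin{lemma}\label{lem:Qyes}
If $\Gamma$ has a $q$-clique, then $Q$ has an order in which at most $5q$ edges of each color pass over each gap.
\end{lemma}
\begin{proof}
Take the completion and the alignments of Lemma~\ref{lem:words}.
Every block and every zone will be an interval.
In each block, follow the main path, and insert the floating zones after their hook at the places given by the completion.
Put the vertices of chain $i$ between the zones, in path order, so that its edge number $\varphi_i(z)$ passes over the zone of position $z$.

Tracks of the same class lie in disjoint intervals, so at most $q$ edges of a class color pass over a gap.
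Now let $x\in\Sigma^h$.
The edges of color $x$ over a given gap received this color from blocks containing the gap whose word is a prefix of $x$. These blocks are nested.
The innermost one contributes at most $2q$ chain edges and $2q$ edges of floating tracks or leashes.
In any other, say with word $w$, the gap lies in a zone whose letter $u$ is such that $wu$ is a prefix of $x$.
A chain edge over that zone has color $x$ only if its alignment errs there, which gives at most $q/h$ edges.
The floating tracks and leashes receive color $x$ from this block only if $u=\gd$, and they do not pass over guard zones.
The total is at most $4q+h\cdot q/h$.
\end{proof}

\begin{lemma}\label{lem:Qno}
If $\Gamma$ has no $q$-clique, then in every order of $Q$, more than $\Lambda q$ edges of some color pass over some track vertex.
\end{lemma}
\begin{proof}
Suppose not.
The \emph{hull} of a block is the span of its main path.
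A path \emph{covers} a block if it is disjoint from the block and its ends are on opposite sides of the hull.
We claim that every copy $C$ of $Q_w$ with $|w|<h$ contains a copy $C'$ of some $Q_{wu}$, whose hull is inside that of $C$, such that one of the following holds.
\begin{enumerate}
\item[(i)] The main path of $C'$ is part of that of $C$, and another subpath of the latter covers $C'$.
\item[(ii)] At least $q/100$ edge-disjoint paths of $C$ cover $C'$, and their edges carry all the colors with prefix $wu$.
\end{enumerate}
Apply the claim $h$ times, starting from $Q$.
Paths obtained at different times are edge-disjoint, and they cover all later blocks. Each thus has an edge over every main-path vertex of those blocks.
So (ii) occurs at most $100\Lambda$ times.
Also (i) occurs at most $\Lambda$ times in a row, as each occurrence adds a step of the same track.
Hence $h\leq100\Lambda+(100\Lambda+1)\Lambda$, a contradiction.

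We now prove the claim.
If the hulls of several blocks of one zone pairwise intersect, they share a track vertex, and all but one of these blocks have a step over it.
So there are at most $\Lambda+1$ of them.
As interval graphs are perfect, each zone of $C$ contains $R/(\Lambda+1)$ blocks with disjoint hulls.
Discard those whose hull contains an own vertex of $C$.
Each zone keeps at least as many blocks as there are zones.

Select one block per zone, with pairwise disjoint hulls, as follows.
Among the zones not yet served, take the block whose hull ends first, and discard the at most one block of each other zone whose hull meets it. Then repeat.

Let $C_0,\ldots,C_{|U|+1}$ be the selected blocks along the main path, and assume that (i) holds for none of them.
Then the selected blocks and own vertices that precede $C_z$ on the main path are all on one side of its hull, and the same holds for those that follow it.
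The blocks $C_{z-1}$ and $C_{z+1}$ cannot be on the same side of $C_z$, as the nearer one would separate the other from $C_z$.
So, after possibly reversing the order, the hulls of $C_0,\ldots,C_{|U|+1}$ appear from left to right.
Moreover $s$ is left of $C_1$, $s'$ is right of $C_{|U|}$, and each hook is between the two selected guard blocks of its window.

Suppose that a selected floating block is not between these two guard blocks.
Then the leash and the track leading to it give $q$ edge-disjoint paths covering one of the guard blocks, and (ii) holds.

Otherwise, the selected blocks other than $C_0$ and $C_{|U|+1}$ spell a completion of $U$ from left to right. Their hulls lie between $s$ and $s'$.
Let $\varphi_i(z)$ be the index of the first edge of chain $i$ that ends to the right of the $z$-th of these hulls.
This edge passes over that hull, and $\varphi_i$ is non-decreasing.
Lemma~\ref{lem:words} gives a position at which $\varphi_0$ errs or at least $q/100$ other alignments err.
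The corresponding chain edges show (ii) for the block at this position.
\end{proof}

\subsection{Coordinates}\label{sec:coord}

The order of Lemma~\ref{lem:Qyes} depends on a completion, which the reduction does not know.
We give it coordinates in which each track depends on the completion only by a translation.
A \emph{dyadic interval} is an interval $(a2^{-j},(a+1)2^{-j})\subseteq(0,1)$ with $a,j$ integers.

Let $b$ be the least power of two that is at least $R$ and $3|U|+6$.
Assign $(0,1)$ to $Q$.
Divide the interval of a block into $b$ equal \emph{regions}, and each region into $b$ equal \emph{slots}.
Along the main path, each window (its hook and its zones) takes one region, and so does every other zone or own vertex.
The successive members of a region take slots $1,4,7,\ldots$, and the floating zones take free slots of their window according to the completion.
The slot of a zone is divided into $b$ equal intervals, the first $R$ of which go to its blocks.
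Finally, the \emph{cell} of a track vertex is the first dyadic interval of length $b^{-3h}$ in the interval assigned to it.

For a floating track $\tau$, let $I_\tau$ be its slot and $J_\tau$ its region.
For the root, let both be $(0,1)$.
The construction gives the following properties.
\begin{enumerate}
\item[(C1)] The cells are disjoint, and appear in the order of Lemma~\ref{lem:Qyes}.
\item[(C2)] The length of $I_\tau$, and the locations of the cells of $\tau$ relative to $I_\tau$, do not depend on the completion.
\item[(C3)] $J_\tau$ contains $I_\tau$ and the cell of the hook of $\tau$. Tracks of the same class have disjoint intervals $J_\tau$.
\end{enumerate}

\section{Stretch-width is hard to approximate}\label{sec:hard}

We first show that a few short paths between two arcs limit the number of edges that separate these arcs.

\begin{lemma}\label{lem:link}
In a $(\nu,k)$-uncrossed order, let $J,B,J',D$ be arcs partitioning $V$ in this cyclic order.
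If $J$ and $J'$ are joined by $k+1$ disjoint paths with $s$ vertices in total, then $\nu(B,D)<(2k+1)(k+1)(s+1)$.
\end{lemma}
\begin{proof}
Suppose that there is a matching of that size between $B$ and $D$.
No $2k+2$ of its edges pairwise cross, since their two halves would contradict the assumption on the order.
By Dilworth's theorem, it contains $(k+1)(s+1)$ pairwise non-crossing edges.
Split them into $s+1$ consecutive groups of $k+1$ edges.
The ends of each group span a subarc of $B$ and a subarc of $D$, and all these subarcs are disjoint.
For some group, both subarcs $B',D'$ avoid the paths.
Each path then has an edge between the two arcs of $V\setminus(B'\cup D')$.
As $\nu(B',D')>k$, this is a contradiction.
\end{proof}

Fix $K$, and set
\[k=14(K+2),\qquad t=k+1,\qquad\Lambda=164t.\]
Build $Q$ as in Section~\ref{sec:colors}.
Number its colors, together with one new \emph{grid color}, from 1 to $\sigma$, and let $\mu=2t(2h+1)+1$.
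Let $T$ be a multiple of $q$ between $\gamma d$ and $2\gamma d$, where $\gamma$ is a large constant.
In this section, hidden constants in bounds of the form $O(d+\log T)$ depend on $K$ but not on $\gamma$.
We choose $\gamma$ so that each of the finitely many such bounds below, and also $t$, is at most $T$.

\subsection{The construction}

\textbf{Grids.}
Replace each vertex of $Q$ by a $4T\times4T$ grid, whose edges have the grid color.
The vertices of its first row are its \emph{terminals}.
Replace each edge $e$ of $Q$ by $T/q$ \emph{links} between terminals of the two grids, using no terminal twice.
A link consists of one edge for each color of $e$.
This gives a multigraph $H$ whose edges have one color each. Let $N=|V(H)|$.

If a bipartition of a grid has $a$ terminals on one side and $a'$ on the other, it cuts at least $\min(a,a')$ edges.
Indeed, that many pairs of terminals can be joined by edge-disjoint paths, each using two columns and a row of its own.

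\medskip\noindent\textbf{Strands.}
Replace each edge of $H$ of color $j$ by $2^j$ paths, called \emph{strands}, with $2^{19\cdot2^jT}$ internal vertices each.

\medskip\noindent\textbf{Frames.}
Give each track vertex $y$ of $Q$ a list of $tN$ new \emph{spare} vertices.
The terminals and the spare vertices of $y$ are its \emph{anchors}.
Let $m$ be the least multiple of $\mu$ such that a cell contains at least $(t+1)N$ points of level $m$.
Then $m+\mu=O(d+\log T)$.
Assign the first points of level $m$ in the cell of $y$ to the grid of $y$, column by column, and the next ones to its spare vertices.

Let $I$ be a dyadic interval containing a cell, and let $r\in[\mu-1]$.
The subgraph $F(I,r)$ of $\DD$ consists of the points of $I$ whose level is at most $m+r$ and congruent to $r$ modulo $\mu$, and of the edges between those whose levels differ by 0 or $\mu$.
It has maximum degree at most 6.
Each of its levels induces a path, and the first level has at most $2^\mu$ points.
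From any other point, the previous level is reached in at most $2^\mu$ steps.
So its diameter is at most $\ell=2^{\mu+1}(m+\mu)$.
Every point $z\in I$ of level $m$ has the neighbor $z+2^{-m-r}$ in $F(I,r)$.
Intervals of equal length give graphs that are translates of each other.

Choose distinct residues $r(\chi,i),r'(\chi,i)\in[\mu-1]$ for all classes $\chi$ and all $i\in[t]$.
For each track $\tau$, of class $\chi$, and each $i\in[t]$, add a copy of $F(I_\tau,r(\chi,i))$, the \emph{$i$-th frame of $\tau$}.
Join every anchor of every vertex of $\tau$ to its above-mentioned neighbor in this frame.
By (C2), the result does not depend on the completion.
Subdivide all these edges once.

\medskip\noindent\textbf{Cables.}
For each track $\tau$ other than the root and each $i\in[t]$, add a path with $\ell+2$ edges, the \emph{$i$-th cable of $\tau$}.
It joins the $i$-th spare vertex of the first vertex of $\tau$ to the $i$-th spare vertex of the hook of $\tau$.

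\medskip
Let $G$ be the resulting graph.
Since $T=O(\log n)$, it has polynomial size.
Its maximum degree $\Delta$ is bounded in terms of $K$.
It is 2-degenerate, because it arises from a multigraph by subdividing every edge.

\subsection{Correctness}

\begin{lemma}\label{lem:Gyes}
If $\Gamma$ has a $q$-clique, then $G$ is a subdivision of a subgraph of $\DD$.
\end{lemma}
\begin{proof}
Take the order of Lemma~\ref{lem:Qyes} and its coordinates.
The grids and spare vertices of the track vertices have already been assigned points of level $m$.
List the grids of the other vertices, in order and column by column, on the remaining points of level $m$ in the cell of the preceding track vertex.
The grids now appear in the order of $Q$.
So at most $5T+4T$ links of each color, and at most $4T+1$ grid edges, pass over any gap.

Place each frame on its graph $F(I_\tau,r(\chi,i))$.
Place the $i$-th cable of $\tau$ on a path with at most $\ell+2$ edges through $F(J_\tau,r'(\chi,i))$.
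By (C3), all these subgraphs are disjoint.

The edges of $H$ of color $j$, seen as open intervals, split into $9T$ families of disjoint intervals.
Give each family $2^j$ levels of its own, and route its strands at these levels.
Allocate the levels from $m+\mu+1$ upward, by increasing $j$.
Color $j$ then uses levels at most $m+\mu+18\cdot2^jT\leq19\cdot2^jT$.
Each route is therefore no longer than its strand.
\end{proof}

\begin{lemma}\label{lem:Gno}
If $\stw(G)\leq K$, then $\Gamma$ has a $q$-clique.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cyclic} and the inequality $\nu\leq7\rk$, the graph $G$ has a $(\nu,k)$-uncrossed order.
The $N$ vertices of $H$ cut the cyclic order into $N$ arcs.
One of them, say $J$, contains $t$ spare vertices of the first vertex of the root.
Rotate the order so that it starts with $J$. This defines a linear order on $V(H)$.

Let $y$ be a track vertex.
We first find a prefix $X_y$ of $V(H)$ such that
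\begin{equation}\label{eq:prefix}
\begin{gathered}
\text{$y$ has at least $T$ terminals in $X_y$ and at least $T$ outside $X_y$, and}\\
\text{at most $41tT$ edges of $H$ of each color leave $X_y$.}
\end{gathered}
\end{equation}
Let $J'$ be the span of the terminals of $y$ of ranks $T+1,\ldots,T+t$ in the order.
Let $B$ be the interval between $J$ and $J'$, and $D$ the interval after $J'$.
There are $t$ disjoint paths from $J$ to $J'$.
The $i$-th one descends from the root to the track of $y$, through the $i$-th frames, spare vertices, and cables of at most $h+1$ tracks.
By Lemma~\ref{lem:link}, $\nu(B,D)=O(d+\log T)$.

Apply Lemma~\ref{lem:descent} to $B$, $D$, and the set $S_0$ formed by $V(H)$ and its neighbors in $G$.
We get arcs $B',D'$ covering $S_0$, with $\nu_0:=\nu(B',D')=O(d+\log T)$.
By the choice of $\gamma$, we have $(\Delta+1)\nu_0\leq T$.
The set $X_y=B'\cap V(H)$ is a prefix, and it splits the terminals of $y$ as required.

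Fix a color $j$, and let $S_j$ be the set of vertices on its strands.
Then
\[\lceil\log(|S_j|+1)\rceil\leq19\cdot2^jT+O(d+\log T)\leq20\cdot2^jT.\]
A second application of Lemma~\ref{lem:descent} gives arcs $B''\supseteq B'$ and $D''\supseteq D'$ covering $S_j$, with $\nu(B'',D'')\leq\nu_0+40t2^jT$.
Suppose that $a$ edges of color $j$ leave $X_y$.
On each of their $2^ja$ strands, pick an edge between $B''$ and $D''$.
The picked edges that meet $V(H)$ have both ends in $S_0$, so they join $B'$ to $D'$. There are at most $\Delta\nu_0$ of them.
The other picked edges form a matching.
Hence $2^ja\leq(\Delta+1)\nu_0+40t2^jT$, which proves~\eqref{eq:prefix}.

For a vertex $y$ of $Q$ on no track, let $X_y$ be the prefix ending at its $2T$-th terminal.
Order $V(Q)$ by increasing $|X_y|$, breaking ties arbitrarily.

Fix a track vertex $y$.
A terminal of $y'$ is \emph{stray} if $y'\prec y$ and it is outside $X_y$, or if $y'\succ y$ and it is in $X_y$.
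Every grid has at least $T$ terminals that are not stray.
So a grid with $a\leq3T$ stray terminals has at least $a/3$ edges leaving $X_y$.
By~\eqref{eq:prefix}, there are at most $123tT$ stray terminals in total.
Each of the $T/q$ links of an edge of $Q$ passing over $y$ leaves $X_y$ or has a stray end.
Thus at most $(41+123)tq=\Lambda q$ edges of each color pass over $y$.
By Lemma~\ref{lem:Qno}, $\Gamma$ has a $q$-clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $c$ be the constant of Lemma~\ref{lem:dyadic}.
For fixed $K$, the graph $G$ has bounded degree and is computed in time polynomial in $n$.
By Lemmas~\ref{lem:Gyes} and~\ref{lem:Gno}, $\stw(G)\leq c$ if $\Gamma$ has a $q$-clique, and $\stw(G)>K$ otherwise.
The padding of $\Gamma$ takes fixed-parameter time.
A polynomial-time algorithm distinguishing the two cases would therefore put \textsc{Clique} in $\FPT$.
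\end{proof}

\section{A quasi-polynomial approximation}\label{sec:algo}

The notation of the reduction is no longer in use.
Let $G$ be a graph with $n\geq2$ vertices, and set
\[k=2K+4,\quad w=k+2(k+1)\lceil\log(n+1)\rceil,\quad r=6k+6,\quad\kappa=17k+16,\quad h=\lceil\log_{7/6}n\rceil.\]
A quantity is \emph{small} if it is at most $2^{O(k^2)}(\log n)^{O(1)}$.
Each small bound below is explicit, so the algorithm can use it.

In Sections~\ref{sec:petals} and~\ref{sec:gather}, we assume that $\stw(G)\leq K$.
We fix a $(\rk,k)$-uncrossed order, and use it to identify $V$ with $[n]$.
This order is unknown to the algorithm.
Lemma~\ref{lem:descent} with $S=V$ gives the following statement.
\begin{equation}\label{eq:sep}
\begin{gathered}
\text{For disjoint non-empty arcs $A,C$, there is an arc $X$}\\
\text{with $A\subseteq X\subseteq V\setminus C$ and $\rho(X)\leq\rk(A,C)+w-k$.}
\end{gathered}
\end{equation}

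\subsection{Petals}\label{sec:petals}

A cut of low rank can be guessed, up to pieces that may go to either side.
A set $X$ \emph{splits} a set that meets both $X$ and $V\setminus X$.

\begin{lemma}\label{lem:petals}
Let $Y\subseteq V$ be partitioned into $Y_1,Y_2$ with $\rk(Y_1,Y_2)\leq w$.
From $G$, $Y$, and $O(w\log n)$ suitable bits of advice, one can compute in polynomial time a partition of $Y$ into $Y^+\subseteq Y_1$, $Y^-\subseteq Y_2$, and sets called \emph{petals}, as well as a set $S$ disjoint from the petals with $|S|\leq2w+\rho(Y)$, such that:
\begin{enumerate}
\item[(P1)] each petal is contained in $Y_1$ or in $Y_2$;
\item[(P2)] $\rk(Y^+\cup Z,Y\setminus(Y^+\cup Z))\leq w$ for every union $Z$ of petals;
\item[(P3)] $\rho(Z)=\rk(Z,S)$ for every union $Z$ of petals;
\item[(P4)] every $X\subseteq V$ splits at most $\rho(X)+w$ petals.
\end{enumerate}
\end{lemma}
\begin{proof}
The advice starts with sets $A\subseteq Y_1$ and $B\subseteq Y_2$ such that $M[A,B]$ is a largest invertible submatrix of $M[Y_1,Y_2]$.
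The matrix $P=M[Y,B]\,M[A,B]^{-1}M[A,Y]$ has rank at most $w$ and agrees with $M$ on $Y_1\times Y_2$.
For distinct $u,v\in Y$, write $u\to v$ if $M[u,v]\neq P[u,v]$.
No arrow goes from $Y_1$ to $Y_2$.
Let $\Omega=P+P^{\mathsf T}$.
If $\Omega[u,v]=1$, exactly one of $u\to v$ and $v\to u$ holds. Otherwise both hold or neither does.

Start with $Y^+=A$ and $Y^-=B$.
After each change, close $Y^+$ under out-neighbors and $Y^-$ under in-neighbors.
Let $D$ be the rest of $Y$, and let $D'$ be the set of $u\in D$ with $\Omega[u,D]\neq0$.
While $D'$ meets $Y_1$, the advice names a vertex $u\in D'\cap Y_1$ whose set of reachable vertices is maximal under inclusion.
Consider $v\in D$ with $\Omega[u,v]=1$.
If $v$ is reachable from $u$, then $v\in Y_1$.
Otherwise $v\to u$, so $v\in Y_2$ by maximality.
We can thus move all these vertices $v$ to $Y^+$ or $Y^-$.
This decreases the rank of $\Omega[Y,D]$, so it happens at most $2w$ times.
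When $D'$ no longer meets $Y_1$, move it to $Y^-$.

Now arrows are symmetric on $D$. The petals are the connected components that they define, and (P1) follows.
No arrow leaves $Y^+\cup Z$, so $M$ agrees with $P$ on this cut, which gives (P2).
Let $S$ consist of $A$, $B$, and a column basis of $M[Y,V\setminus Y]$.
For $v\in Y\setminus Z$, the column $M[Z,v]$ equals $P[v,Z]^{\mathsf T}$ if $v\in Y^+$, and $P[Z,v]$ otherwise.
So for every $v\notin Z$, it is a combination of columns of $M[Z,S]$. This is (P3).
Finally, $(M+P)[D\cap X,D\setminus X]$ has rank at most $\rho(X)+w$.
It is block diagonal, with a non-zero block for each petal split by $X$, which gives (P4).
\end{proof}

The \emph{type} of a petal $C$ is the row space of $M[C,S]$.

\begin{lemma}\label{lem:types}
If $\rho(Y)$ is small, then the number of types is small, and so is the number of petals whose type has dimension more than $r$.
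\end{lemma}
\begin{proof}
We first partition $V\setminus S$ into at most $p=(|S|+1)^2$ arcs $I$ with $\rk(I,S)\leq2k+2$.
We may assume that $S\neq\emptyset$.
Let $J$ be a maximal arc avoiding $S$, and list $S$ as $s_1,s_2,\ldots$ in cyclic order, starting after $J$.
Cut $J$ greedily into arcs $I_1,I_2,\ldots$ of rank exactly $2k+2$ toward $S$, and a remainder of smaller rank.
Choose $a_i$ with $\rk(I_i,\{s_1,\ldots,s_{a_i}\})=k+1$. Then $I_i$ also has rank more than $k$ toward the rest of $S$.
If $i<j$ and $a_i\leq a_j$, the sets $I_i$, $I_j$, $\{s_a:a\leq a_i\}$, and $\{s_a:a>a_j\}$ contradict the fact that the order is uncrossed.
So the $a_i$ are distinct, and $J$ is cut into at most $|S|+1$ arcs.

Among any four of our arcs, two have rank at most $k$ toward each other.
By~\eqref{eq:sep} and (P4), at most $2w$ petals meet both.
Hence at most $2wp^4$ petals meet four arcs or more.
The type of any other petal is a subspace of one of at most $p^3$ spaces of dimension at most $r$.
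Each of these spaces has at most $2^{r^2}$ subspaces.
\end{proof}

\subsection{Gathering petals}\label{sec:gather}

\begin{lemma}\label{lem:pad}
Let $A,C$ be disjoint non-empty arcs with $\rk(A,C)\leq a$.
There is an arc $A^+\supseteq A$ disjoint from $C$ with $\rk(A^+,C)\leq a+2k+2$ and $\rk(A,V\setminus A^+)\leq a+2k$.
\end{lemma}
\begin{proof}
Let $B$ be one of the two arcs between $A$ and $C$.
Let $B_1$ be its shortest subarc next to $A$ with $\rk(B_1,C)=k+1$, or $B_1=B$ if there is none.
As the order is uncrossed, $\rk(A,B\setminus B_1)\leq k$.
Add $B_1$ to $A$, and do the same on the other side.
\end{proof}

A \emph{triple} consists of three indices $c_1<c_2<c_3$ in $[n-1]$. Cutting $[n]$ after each of them gives four intervals.
A partial map $f$ from $V$ to $[n]$ \emph{violates} the triple if the preimages $A,B,C,D$ of these intervals satisfy $\rk(A,C)>\kappa$ and $\rk(B,D)>\kappa$.
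It is \emph{tame} if it violates no triple.
A \emph{layout} of $Y\subseteq V$ is a tame non-constant map $Y\to[n]$ whose fibers have cut-rank at most $r$ in $G$.

A \emph{splitting tree} is a rooted binary tree of subsets of $[n]$, with root $[n]$ and singletons as leaves, that satisfies two conditions.
Each node is a union of at most $2h+1$ intervals, and each internal node $X$ is partitioned by its children into two sets of size at most $6|X|/7$.
Its depth is at most $h$.

\begin{lemma}\label{lem:family}
Given $Y_0\subseteq V$ with $|Y_0|\geq2$ and $\rho(Y_0)\leq r$, one can compute, in time exponential in a small quantity, a family $\mathcal F$ of vertex sets with the following property.
There are a layout $f$ of $Y_0$ and a splitting tree such that, for every node $X$, the set $f^{-1}(X)$ is in $\mathcal F$ and has small cut-rank.
\end{lemma}
\begin{proof}
\emph{The tree.}
If a node $X$ has at least four elements, take four disjoint arcs each containing $\lfloor|X|/4\rfloor\geq|X|/7$ of them.
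By~\eqref{eq:sep}, two opposite ones are separated by an arc of cut-rank at most $w$, along which we split $X$.
If $|X|\in\{2,3\}$, we split off one element.
Each split introduces at most two new boundaries, so this is a splitting tree.

\emph{The bunches.}
We define sets $Y(X)\subseteq X$ from the top down, starting with $Y_0$ at the root.
At a node $X$ with children $X_1,X_2$, apply Lemma~\ref{lem:petals} to the sets $Y(X)\cap X_1$ and $Y(X)\cap X_2$.
For each type with more than $\theta$ petals, where $\theta$ is set below, the union of all but one of these petals is a \emph{bunch}. The omitted petal is chosen by a fixed rule.
Let $Y(X_i)$ be $Y(X)\cap X_i$ without the bunches.
By (P1) and (P2), $\rho(Y(X_i))\leq\rho(Y(X))+w$, so all these cut-ranks are at most $r+hw$.

Let $s\geq1$ be a small bound on both quantities of Lemma~\ref{lem:types} for such sets; it does not depend on $\theta$. Set
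\[u=2w+4k+2\qquad\text{and}\qquad\theta=(2u+1)h(s+2).\]
At most $s$ bunches are created at each node.
Since $\theta\geq s$, their types have dimension at most $r$, and by (P3) they have cut-rank at most $r$.

\emph{The map.}
Treat the bunches from the top down.
For a bunch $Z$ created at $X$, mark one vertex in each of its petals.
Form $h(s+2)$ disjoint groups of $2u+1$ consecutive marks.
The spans of at most $2h$ groups are not contained in $X$.
Fewer than $hs$ spans contain the position of a bunch already treated at $X$ or at an ancestor of $X$.
Choose a group of neither kind.
Let $I_Z$ be its span, and let the \emph{position} $p_Z$ be its middle mark.
Bunches created at incomparable nodes have disjoint spans $I_Z$. Hence
\begin{equation}\label{eq:mutual}
\text{no two bunches $Z\neq Z'$ satisfy both $p_Z\in I_{Z'}$ and $p_{Z'}\in I_Z$.}
\end{equation}

Let $f$ send each bunch $Z$ to $p_Z\in Z$, and fix the other vertices of $Y_0$.
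Its non-empty fibers are the bunches and singletons. None is $Y_0$, because of the omitted petals.
Moreover, $f^{-1}(X)$ is the union of $Y(X)$ and some of the at most $hs$ bunches created at proper ancestors of $X$.
So it has small cut-rank.
It can also be computed from a small number of bits.
For each ancestor, we give the advice of Lemma~\ref{lem:petals}, the sides of the at most $s\theta$ petals outside bunches, the child to follow, and the bunches to include.
Trying all bit strings of that length gives $\mathcal F$.

\emph{Tameness.}
It suffices to show that $\rk(f^{-1}(A),f^{-1}(C))\leq\kappa$ for disjoint non-empty intervals $A,C$ with $\rk(A,C)\leq k$.
Apply Lemma~\ref{lem:pad} to $(A,C)$ and then to $(C,A^+)$.
We get disjoint arcs $A^+\supseteq A$ and $C^+\supseteq C$ with
\[\rk(A^+,C^+)\leq5k+4,\qquad\rk(A,V\setminus A^+)\leq3k,\qquad\rk(C,V\setminus C^+)\leq5k+2.\]
By~\eqref{eq:mutual}, at most one bunch satisfies $p_Z\in A\subseteq I_Z$, and likewise for $C$.
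Discarding these two bunches changes the rank by at most $2r$.

For any other bunch $Z$ with $p_Z\in A$, the interval $A$ contains $u+1$ marks of $Z$.
By~\eqref{eq:sep} and (P4), at most $u$ petals of $Z$ meet both $A$ and $V\setminus A^+$.
So some petal $Z_0$ of $Z$ lies in $A^+$.
By (P3), $\rk(Z_0,S)=\rk(Z,S)=\rho(Z)$.
The rows of $Z_0$ thus span those of $Z$ on the columns $V\setminus Z$, and replacing $Z$ by $Z_0$ does not change the rank.
Do this for all the bunches on the side of $A$, and then on the side of $C$.
We end with subsets of $A^+$ and $C^+$, so the original rank is at most $5k+4+2r=\kappa$.
\end{proof}

\subsection{Finding a layout}

A triple is \emph{simple} for $X\subseteq[n]$ if at most one of its indices $c_i$ satisfies $\{c_i,c_i+1\}\subseteq X$.
Let $P\subseteq V$.
Two partial maps $g,g'$ from $P$ to $X$ are \emph{equivalent for $(X,P)$} if, for every partial map $e$ from $V\setminus P$ to $[n]$, the maps $g\cup e$ and $g'\cup e$ violate the same triples among those that are simple for $X$.

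A violation is witnessed by $4(\kappa+1)$ vertices, so only maps $e$ of that size matter.
Equivalence can therefore be tested in time $n^{O(k)}$.
Equivalence is also preserved by unions.
Let $X_1,X_2$ partition $X$ and $P_1,P_2$ partition $P$.
If $g_i,g_i'$ are equivalent for $(X_i,P_i)$, then $g_1\cup g_2$ and $g_1'\cup g_2'$ are equivalent for $(X,P)$, because a triple that is simple for $X$ is simple for each $X_i$.

\begin{lemma}\label{lem:sketch}
If $X$ is a union of at most $2h+1$ intervals and $\rho(P)$ is small, then every map $g:P\to X$ is equivalent for $(X,P)$ to its restriction to some small set.
\end{lemma}
\begin{proof}
Classify the simple triples by recording, for each index, the maximal interval of $X$ that it cuts, or else between which maximal intervals it lies.
There are at most $(4h+3)^3$ classes.
Within a class, at most one index affects the preimages $A,B,C,D$ under $g$.
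So the pairs $(A,C)$ form a chain under inclusion, and so do the pairs $(B,D)$.
For each chain we keep a small set of vertices, as follows.

If some pair has $\rk(A,C)>\kappa$, keep the rows and columns of an invertible submatrix of order $\kappa+1$ for the least such pair.
For the other pairs, the matrices $M[A,C\cup(V\setminus P)]$ and $M[C,A\cup(V\setminus P)]$ have rank at most $\kappa+\rho(P)$, and these ranks are non-decreasing along the chain.
For each value of their sum, keep row bases of the two matrices for the least pair attaining it.
These remain row bases for all pairs with that value.

Now add any vertices of $V\setminus P$ to $A$ and $C$, and delete the vertices of $P$ that were not kept.
For a pair of the first kind, the rank stays above $\kappa$.
For a pair of the second kind, each deleted row or column is spanned by kept ones, so the rank is unchanged.
\end{proof}

\begin{lemma}\label{lem:search}
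Given $Y_0\subseteq V$ with $|Y_0|\geq2$ and $\rho(Y_0)\leq r$, one can, in time exponential in a small quantity, find a layout of $Y_0$ or correctly conclude that $\stw(G)>K$.
\end{lemma}
\begin{proof}
Compute the family $\mathcal F$ of Lemma~\ref{lem:family}.
A \emph{sketch} is a partial map whose size obeys the bound of Lemma~\ref{lem:sketch} for the cut-ranks of Lemma~\ref{lem:family}.
We define a procedure $\textsc{Solve}(X,P,g,e)$, where $g$ is a sketch from $P$ to $X$ and $e$ is a partial map on $V\setminus P$.
It fails, or returns a total map $P\to X$ equivalent to $g$.

If $|X|=1$, it returns the constant map, provided that this map is equivalent to $g$, that $\rho(P)\leq r$, and that $P\neq Y_0$.
Otherwise it tries all of the following choices:
\begin{itemize}
\item children $X_1,X_2$ of $X$ as allowed in a splitting tree;
\item a partition of $P$ into $P_1,P_2\in\mathcal F$;
\item sketches $g_i$ from $P_i$ to $X_i$ such that $g_1\cup g_2$ is equivalent to $g$ and $e\cup g_1\cup g_2$ is tame.
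\end{itemize}
If both $\textsc{Solve}(X_1,P_1,g_1,e\cup g_2)$ and $\textsc{Solve}(X_2,P_2,g_2,e\cup g_1)$ succeed, it returns the union of their outputs.
We call $\textsc{Solve}([n],Y_0,g,\emptyset)$ for every sketch $g$.
The depth is at most $h$ and each choice has a small description, which gives the running time.

If $\stw(G)\leq K$, take $f$ and the tree from Lemma~\ref{lem:family}, and at each node the restriction of $f$ given by Lemma~\ref{lem:sketch}.
These choices pass all the tests, so some call succeeds.

Conversely, any output $f$ is non-constant and has fibers of cut-rank at most $r$.
Suppose that it violates a triple.
In the tree of successful calls, take a lowest node $X$ for which this triple is not simple.
The triple is simple for the children of $X$.
It is also simple for the siblings of $X$ and of its ancestors, as they are disjoint from $X$.
Replace $f$ by its sketch on each of these nodes, one at a time.
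The violation persists, and we end with the map $e\cup g_1\cup g_2$ that was found tame at $X$, a contradiction.
\end{proof}

\begin{restated}{Theorem~\ref{thm:algo}}
Given an $n$-vertex graph $G$ and an integer $K\geq 1$, one can, in time $\exp\big(2^{O(K^2)}(\log n)^{O(1)}\big)$, either output an order and a partition sequence witnessing that $\stw(G)\leq 2^{O(K)}$, or correctly conclude that $\stw(G)>K$.
\end{restated}
\begin{proof}
Apply Lemma~\ref{lem:search} to $V$, and then recursively to each fiber with at least two vertices.
This makes fewer than $n$ calls. If one fails, then $\stw(G)>K$.
Otherwise we get a tree of vertex sets, each of cut-rank at most $r$ in $G$.
Ordering the children of each node by its layout gives an order $\prec$ of $V$ in which all nodes are intervals.

We claim that $\crk(G,\prec)\leq\kappa+4r$.
Let $A\prec B\prec C\prec D$ be non-empty intervals partitioning $V$.
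Take the lowest node $Y$ that has at least two of the three gaps between them in its interior.
By symmetry, assume that $B\subseteq Y$.
If $Y$ is disjoint from $D$, then $\rk(B,D)\leq r$.
Otherwise $B\cup C\subseteq Y$, so deleting $V\setminus Y$ decreases each of $\rk(A,C)$ and $\rk(B,D)$ by at most $r$.
Delete also the at most three children of $Y$ that contain one of the gaps.
Each meets only two consecutive intervals, so each decreases these ranks by at most $r$.
For the remaining sets, one of the two ranks is at most $\kappa$, since the layout of $Y$ is tame.

Thus $\crk(G,\prec)=O(K)$, and $\stw(G,\prec)\leq2^{O(K)}$ by Theorem~\ref{thm:char}.
Theorem~\ref{thm:BD} gives the partition sequence.
\end{proof}

\end{document}
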